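\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Lipo}{\operatorname{Lip}_1(X,m)}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[The dimension of typical Lipschitz images]{Purely unrectifiable metric spaces and the dimension of typical Lipschitz images}
\author{Claude}
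\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a $\sigma$-compact, purely $n$-unrectifiable subset of a complete metric space $X$, of $\sigma$-finite $\Hn$ measure. We prove that a typical 1-Lipschitz map $X\to\R^m$ sends the whole of $S$ to a set of Hausdorff dimension at most $n-1$. The statement fails for $G_\delta$ sets. It holds for every norm on $\R^m$ if $n\leq2$, and fails for some norms if $n\geq3$. For an arbitrary $\sigma$-compact set, the typical dimension of the image exists and is an integer.

We also show that, for $n\geq 2$, a compact purely $n$-unrectifiable space of $\sigma$-finite measure admits $\sqrt{n-1}$-Lipschitz almost isometries into $(n-1)$-dimensional polyhedra. For infinitely many $n$, this constant cannot be lowered by more than $2$.
\end{abstract}

\maketitle

\section{Introduction}

Recall that a subset of a metric space is \emph{$n$-rectifiable} if $\Hn$ almost all of it lies in countably many Lipschitz images of subsets of $\R^n$. It is \emph{purely $n$-unrectifiable} if it meets every such set in $\Hn$ measure zero. In Euclidean space, the Besicovitch--Federer theorem recognises the purely unrectifiable sets of finite measure by their orthogonal projections \cite{Mattila}.

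Bate \cite{Bate} showed that, in a complete metric space $X$, projections can be replaced by typical elements of $\Lipo$. This is the space of bounded 1-Lipschitz maps $X\to\R^m$ with the supremum distance, and a property is \emph{typical} if it holds on a residual set. His theorem assumed positive lower density, a hypothesis since removed by Bate and Weigt.

\begin{theorem}[{\cite[Theorem 1.1]{Bate}, \cite[Theorem 1.2]{BW}}]\label{thm:bate}
If $S\subset X$ is Borel and purely $n$-unrectifiable with $\Hn(S)<\infty$, then, for every $m$, a typical $f\in\Lipo$ satisfies $\Hn(f(S))=0$.
\end{theorem}

Tak\'a\v c \cite{Takac} asks whether the conclusion can be strengthened to $\dim_H f(S)\leq n-1$, and proves this up to a null set. His theorem applies to a finite Borel measure $\mu$ on a separable set $S$ with a $k$-dimensional weak tangent field. For a typical $f$, it gives a $\mu$-null set $N$, depending on $f$, with $\dim_H f(S\setminus N)\leq k$. In the setting of Theorem \ref{thm:bate} one takes $k=n-1$ and $\mu=\Hn\llcorner S$. No bound is given for $f(N)$.

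Our first result removes the exceptional set when $S$ is $\sigma$-compact, and shows that it cannot be removed in general (see Section \ref{sec:upper} and Proposition \ref{prop:gdelta}). We call a subset of a finite dimensional vector space \emph{$k$-polyhedral} if it is contained in finitely many affine subspaces of dimension at most $k$.

\begin{theorem}\label{thm:main}
Let $S\subset X$ be $\sigma$-compact and purely $n$-unrectifiable, with $\sigma$-finite $\Hn$ measure. For every $m$, a typical $f\in\Lipo$ satisfies
\[\dim_H f(S)\leq n-1.\]
If $S$ is compact, then the $f$ for which $f(S)$ is $(n-1)$-polyhedral are dense.

On the other hand, there is a $G_\delta$ set $S\subset\R^n$ with $\Hn(S)=0$ such that, for every $m\geq n$, a typical $f\in\Lip_1(\R^n,m)$ satisfies $\dim_Hf(S)=n$.
\end{theorem}

A rectifiable set of positive measure typically has an image of positive measure when the target is large enough \cite[Theorem 7.1]{Bate}. Hence the bound $n-1$ is attained by an $(n-1)$-dimensional cube. It also follows that, for $m\geq n$, a $\sigma$-compact set of $\sigma$-finite $\Hn$ measure has typical image of dimension either $n$ or at most $n-1$, and that the second case characterises pure unrectifiability.

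The gap between $n-1$ and $n$ is an instance of a fact that requires no assumption on measure or rectifiability (see Section \ref{sec:zero-one}).

\begin{theorem}\label{thm:integer}
For every non-empty $\sigma$-compact $S\subset X$ and every $m$, there is an integer $\kappa=\kappa(S,m)$ such that a typical $f\in\Lipo$ satisfies
\[\dim_Hf(S)=\kappa\quad\text{and}\quad\cH^\kappa(f(S))>0.\]
\end{theorem}

The corresponding statement for typical \emph{continuous} maps is discussed in \cite{BFFH}. For measures on Euclidean space, Tak\'a\v c \cite{Takac} shows that a related ``stable dimension'' is an integer.

Next we vary the norm on the target. Bate allows $\ell_p^m$ targets for purely 1-unrectifiable sets \cite[Theorem 6.4]{Bate}, and his general construction for non-Euclidean targets increases the Lipschitz constant. We determine the dimensions in which such an increase is unavoidable (see Theorem \ref{thm:normed} and Proposition \ref{prop:rigid}).

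\begin{theorem}\label{thm:targets}
If $n\leq2$, the positive assertions of Theorem \ref{thm:main} hold with $\R^m$ replaced by any finite dimensional normed space. If $n\geq3$, there is a compact purely $n$-unrectifiable $S$ with $\Hn(S)<\infty$ such that $\Hn(f(S))>0$ for a non-empty open set of 1-Lipschitz maps $f\colon S\to\ell_\infty^{n+1}$.
\end{theorem}

The second main theorem of \cite{Bate} provides $(2\sqrt n+1)$-Lipschitz maps into $\ell_\infty^m$ that almost preserve distances and have an image of small $\Hn$ measure \cite[Theorem 6.5]{Bate}. We make the image $(n-1)$-dimensional and lower the constant (see Theorem \ref{thm:normed} and Proposition \ref{prop:lower}).

\begin{theorem}\label{thm:isometry}
Let $X$ be compact and purely $n$-unrectifiable, with $\sigma$-finite $\Hn$ measure. For every $\eps>0$ there are $m$ and a $\max\{1,\sqrt{n-1}\}$-Lipschitz $\sigma\colon X\to\ell_\infty^m$ such that $\sigma(X)$ is $(n-1)$-polyhedral and
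\begin{equation}\label{eq:almost}
\bigl|\,\|\sigma(x)-\sigma(y)\|-d(x,y)\bigr|\leq\eps\quad\text{for all }x,y\in X.
\end{equation}
The Lipschitz constant cannot be replaced by any number below $\frac12\sqrt{n-1}-8$, nor, if $n-1$ is a power of $4$, by any number below $\sqrt{n-1}-2$.
\end{theorem}

We do not find the exact optimal constant for $n\geq3$, and we do not determine how $\kappa(S,m)$ depends on $m$.

Our proofs use Theorem \ref{thm:bate} as a black box. The second ingredient is a recent theorem of G\'asp\'ar \cite{Gaspar2}, building on \cite{Gaspar1}: a compact Lebesgue null subset of $\R^m$ can be moved into finitely many hyperplanes by a 1-Lipschitz map close to the identity. We extend this to every codimension, and composing with the resulting maps gives the upper bound in Theorem \ref{thm:main}.

This collapse is tied to the Euclidean norm. For another norm, the Euclidean structure that should be used changes from point to point. Moreover, since no part of $S$ may be discarded, we cannot separate $S$ into pieces on which this structure is constant. Instead we average collapses performed in many Euclidean structures. The average is no longer a collapse, but a Hahn--Banach argument shows that it can be made to factor through a Euclidean space with constant close to $\sqrt{n-1}$. One further collapse, in that space, finishes the construction.

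The paper is organised as follows. Section \ref{sec:collapse} collapses compact null sets in Euclidean space. Section \ref{sec:typical} deduces the results on typical maps into $\R^m$. Section \ref{sec:normed} treats normed targets, and Section \ref{sec:sharp} contains the three counterexamples.

\subsection{Notation}
The letter $X$ always denotes a complete metric space with metric $d$, and $V$ a finite dimensional normed space. The space $\R^m$ carries the Euclidean norm $|\cdot|$, and $\mathcal L^m$ is Lebesgue measure. We write $B(A,r)$ for the open $r$-neighbourhood of a set or point $A$, and $\Lip(X,V,L)$ for the complete metric space of bounded $L$-Lipschitz maps $X\to V$.

A continuous map is \emph{piecewise affine} if there is a finite family of affine maps, one of which agrees with it at each point. Such maps are closed under composition and preserve $k$-polyhedral sets.

For $s>0$ and compact $K\subset X$, and with $m$ understood, put
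\[\cN_s(K)=\{f\in\Lipo:\cH^s(f(K))=0\}.\]
The condition $\cH^s_\infty(f(K))<\eta$ on the Hausdorff content is open in $f$, because $f(K)$ is compact and we may cover it by open sets. Thus $\cN_s(K)$ is a $G_\delta$ set, and is residual as soon as it is dense.

\section{Collapsing null sets in Euclidean space}\label{sec:collapse}

The following lemma is due to G\'asp\'ar \cite{Gaspar2}, and the use of proximal maps in this problem comes from \cite{Gaspar1}. We include a different, short proof by optimal transport.

\begin{lemma}\label{lem:gaspar}
Let $K\subset\R^m$ be compact with $\mathcal L^m(K)=0$, and let $\eps>0$. There is a 1-Lipschitz piecewise affine $\phi\colon\R^m\to\R^m$ such that $\|\phi-\id\|_\infty\leq\eps$ and $\phi(K)$ is $(m-1)$-polyhedral.
\end{lemma}

\begin{proof}
Choose a non-empty bounded open $U\supset K$ with $2^m\mathcal L^m(U)<\mathcal L^m(B(0,\eps))$. By Brenier's theorem \cite{Brenier}, there is a convex $\eps$-Lipschitz $w\colon\R^m\to\R$ whose gradient pushes normalised Lebesgue measure on $U$ forward to normalised Lebesgue measure on $B(0,\eps)$. We claim that no $x\in U$ and $p\in\R^m$ satisfy
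\begin{equation}\label{eq:touch}
w(y)\leq w(x)+p\cdot(y-x)+\tfrac12|y-x|^2\quad\text{for all }y\in\R^m.
\end{equation}
Otherwise $p$ is the only subgradient of $w$ at $x$, so the convex function $v(y)=w(y)-w(x)-p\cdot(y-x)$ satisfies $0\leq v(y)\leq\frac12|y-x|^2$. If $v$ is differentiable at $y\in B(x,r)$ and $|e|=1$, then
\[r\,\nabla v(y)\cdot e\leq v(y+re)-v(y)\leq2r^2.\]
Hence $|\nabla w-p|\leq2r$ almost everywhere in $B(x,r)$. For small $r$ this gives
\[\frac{\mathcal L^m(B(x,r))}{\mathcal L^m(U)}\leq\frac{\mathcal L^m(B(p,2r))}{\mathcal L^m(B(0,\eps))},\]
contrary to the choice of $U$.

Now $w$ is a locally uniform limit of maxima of finitely many of its supporting affine functions. By compactness, one of these maxima,
\[\tilde w(y)=\max_j(p_j\cdot y+c_j),\qquad|p_j|\leq\eps,\]
fails to satisfy \eqref{eq:touch} for every $x\in K$ and $|p|\leq\eps$. We may take the $p_j$ to be distinct. Put $A_j(z)=p_j\cdot z+c_j+\frac12|p_j|^2$ and
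\[u(z)=\max_jA_j(z)=\max_y\bigl(\tilde w(y)-\tfrac12|y-z|^2\bigr).\]
Let $\phi(x)$ be the minimiser of $z\mapsto u(z)+\frac12|z-x|^2$, that is, the unique $z$ with $x-z\in\partial u(z)$. Monotonicity of $\partial u$ makes $\phi$ 1-Lipschitz, and $|\phi(x)-x|\leq\eps$.

Let $z=\phi(x)$ and $J=\{j:A_j(z)=u(z)\}$. Then $x-z$ is a convex combination of the $p_j$ with $j\in J$. Therefore, for any $j\in J$, $z$ is the orthogonal projection of $x-p_j$ onto the affine subspace where the functions indexed by $J$ agree. This shows that $\phi$ is piecewise affine. If $J=\{j\}$, then $x=z+p_j$ and, for every $y$,
\[\tilde w(y)-\tfrac12|y-z|^2\leq A_j(z)=p_j\cdot x+c_j-\tfrac12|p_j|^2\leq\tilde w(x)-\tfrac12|p_j|^2.\]
This is \eqref{eq:touch} for $\tilde w$ with $p=p_j$, so $x\notin K$. Thus $\phi(K)$ lies in the hyperplanes $\{A_i=A_j\}$, $i\neq j$.
\end{proof}

To reach higher codimension we collapse a whole neighbourhood of the set. This stronger property passes to finite unions, which allows an induction.

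\begin{theorem}\label{thm:collapse}
Let $k\geq0$ be an integer and $K\subset\R^m$ compact with $\cH^{k+1}(K)=0$. For every $\eps>0$ there is a 1-Lipschitz piecewise affine $\phi\colon\R^m\to\R^m$ with $\|\phi-\id\|_\infty\leq\eps$ that maps a neighbourhood of $K$ to a $k$-polyhedral set.
\end{theorem}

\begin{proof}
Call a compact set \emph{collapsible} if the conclusion holds for it.

The union of two collapsible sets $K_1,K_2$ is collapsible. Indeed, take $\phi_1$ for $K_1$ with displacement at most $\eps/2$, and $\rho>0$ such that $\phi_1(B(K_1,\rho))$ is $k$-polyhedral. Then take $\phi_2$ and a neighbourhood $U$ for $K_2$, with displacement at most $\min\{\eps,\rho\}/2$. The map $\phi_1\circ\phi_2$ sends $B(K_1,\rho/2)$ into $\phi_1(B(K_1,\rho))$. It sends $U$ to a $k$-polyhedral set because $\phi_1$ is piecewise affine.

Next, if $K$ is collapsible in $\R^{m-1}$, then $K\times\{0\}$ is collapsible in $\R^m$, by means of
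\[(x,t)\mapsto\bigl(\phi(x),\operatorname{sign}(t)(|t|-\eps)_+\bigr).\]

We now induct on $m$. For $m\leq k$ take the identity. If $m>k$, then $\mathcal L^m(K)=0$, and Lemma \ref{lem:gaspar} gives a map $\psi$ with displacement at most $\eps/2$. The set $\psi(K)$ is a finite union of compact $\cH^{k+1}$-null subsets of hyperplanes. By the inductive hypothesis and the two observations above, it is collapsible. If $\phi$ collapses it with displacement at most $\eps/2$, then $\phi\circ\psi$ is the required map.
\end{proof}

\section{Typical Lipschitz images in Euclidean space}\label{sec:typical}

\subsection{The upper bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
Let $K\subset X$ be compact and $k\geq0$ an integer.
\begin{enumerate}
\item\label{i:poly} If $\cN_{k+1}(K)$ is dense in $\Lipo$, then so is the set of $f$ for which $f(K)$ is $k$-polyhedral.
\item\label{i:dim} If the $f$ for which $f(K)$ is $k$-polyhedral are dense in $\Lip(X,V,1)$, then, for a typical $f\in\Lip(X,V,1)$, the lower box dimension of $f(K)$ is at most $k$. In particular $\dim_Hf(K)\leq k$.
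\end{enumerate}
\end{proposition}

\begin{proof}
For \eqref{i:poly}, compose $f\in\cN_{k+1}(K)$ with the map given by Theorem \ref{thm:collapse} for $f(K)$.

For \eqref{i:dim}, let $O_j$ be the set of $f$ such that, for some $0<r<1/j$, at most $r^{-k-1/j}$ open balls of radius $r$ cover $f(K)$. This set is open and contains every $f$ with $f(K)$ $k$-polyhedral. Every $f\in\bigcap_jO_j$ has the stated property.
\end{proof}

\begin{proof}[Proof of the positive part of Theorem \ref{thm:main}]
A compact $K\subset S$ is a countable union of purely $n$-unrectifiable Borel sets of finite measure. By Theorem \ref{thm:bate}, $\cN_n(K)$ is residual. Apply Proposition \ref{prop:upper} with $k=n-1$ to each of countably many compact sets whose union is $S$.
\end{proof}

\subsection{A zero-one law}\label{sec:zero-one}

We will repeatedly use the following variant of \cite[Lemma 4.6]{Bate}.

\begin{lemma}\label{lem:glue}
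Let $F\colon X\to V$ be $L$-Lipschitz, $A\subset X$ and $r,\eps>0$. Suppose that $G\colon B(A,2r)\to V$ satisfies $\|G-F\|\leq\eps r$, and that $\|G(x)-G(y)\|\leq Ld(x,y)$ whenever $d(x,y)<r$. Then there is an $(L+2\eps)$-Lipschitz $\tilde G\colon X\to V$ with $\|\tilde G-F\|_\infty\leq\eps r$ that equals $G$ on $A$ and $F$ outside $B(A,r)$.
\end{lemma}

\begin{proof}
Let $\chi=(1-d(\cdot,A)/r)_+$ and $\tilde G=F+\chi(G-F)$. The Lipschitz bound is immediate if $d(x,y)\geq r$ or $\chi(x)=\chi(y)=0$. Otherwise $x,y\in B(A,2r)$, and $\tilde G(x)-\tilde G(y)$ equals
\[(1-\chi(x))(F(x)-F(y))+\chi(x)(G(x)-G(y))+(\chi(x)-\chi(y))(G(y)-F(y)).\]
This has norm at most $(L+\eps)d(x,y)$.
\end{proof}

\begin{proposition}\label{prop:zero-one}
For compact $K\subset X$ and $s>0$, the set $\cN_s(K)$ is either dense or nowhere dense in $\Lipo$.
\end{proposition}

\begin{proof}
Suppose that $\cN_s(K)$ is dense in the ball of radius $2R$ about $f_0$. Finitely many of the compact sets
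\[K_c=\{x\in K:|f_0(x)-c|\leq R/8\},\qquad c\in\R^m,\]
cover $K$. By Baire's theorem it suffices to show that each $\cN_s(K_c)$ is dense. The idea is to fold a given map until it has very small amplitude, insert it into $f_0$, perturb it there, and then unfold it.

Fix $c$ and $\eps>0$, and let $a=\eps R/(4\sqrt m)$.

\emph{Claim.} Let $L\leq1$, $h\in\Lip(X,\R^m,L)$, $t\in\R^m$ and $A\subset K_c$. Suppose that
\[\dist(h_i(x)-t_i,a\Z)\geq a/8\quad\text{for all }x\in A\text{ and }1\leq i\leq m.\]
Then $h$ is a uniform limit of $(L+2\eps)$-Lipschitz maps $h'$ with $\cH^s(h'(A))=0$.

To prove this, define the folding map $T(v)=(\dist(v_i-t_i,2a\Z))_{i=1}^m$. It is 1-Lipschitz and $|T|\leq\eps R/4$. On each cube $Q$ of the grid with vertices $t+a\Z^m$, it agrees with an affine isometry $I_Q$ of $\R^m$. Let
\[\psi(v)=c+\bigl(1-R/|v-c|\bigr)_+(v-c).\]
This map is 1-Lipschitz, moves points by at most $R$, and is constant on the closed ball of radius $R$ about $c$. Let $\chi\colon X\to[0,1]$ be $4/R$-Lipschitz, equal to 1 where $|f_0-c|\leq R/4$ and to 0 where $|f_0-c|\geq R/2$. Put
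\[f_1=\psi\circ f_0+\frac{\chi\cdot(T\circ h)}{L+\eps}.\]
The second summand is 1-Lipschitz and bounded by $R/4$, so $\|f_1-f_0\|_\infty<2R$.

The map $f_1$ is 1-Lipschitz. Indeed, one of the summands takes the same value at $x$ and $y$ unless, up to interchanging the points, $|f_0(x)-c|<R/2$ and $|f_0(y)-c|>R$. In that case
\[|f_1(x)-f_1(y)|\leq|f_0(y)-c|-R+R/4\leq d(x,y).\]

Thus $f_1$ is a limit of elements of $\cN_s(K)$, and $f_1=c+T\circ h/(L+\eps)$ on $B(K_c,R/8)$. Translating and scaling, for any $\delta>0$ we find an $(L+\eps)$-Lipschitz $g$ with $\cH^s(g(K))=0$ and $|g-T\circ h|\leq\delta$ on $B(K_c,R/8)$.

Let $r=\min\{R/16,a/48\}$. For $x\in B(A,2r)$, the ball $B(h(x),r)$ lies in a single cube $Q(x)$ of the grid. Define $G(x)=I_{Q(x)}^{-1}(g(x))$. Then $|G-h|\leq\delta$ and $\cH^s(G(A))=0$. Also $Q(x)=Q(y)$ when $d(x,y)<r$, so $G$ is $(L+\eps)$-Lipschitz on such pairs. For $\delta\leq\eps r/2$, Lemma \ref{lem:glue} proves the claim.

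Now let $h\in\Lipo$ with $\Lip h<1$; such maps are dense. Choose $\eps$ with $\Lip h+2^{m+1}\eps\leq1$, and let $\eta>0$. The $2^m$ compact sets
\[A_t=\{x\in K_c:\dist(h_i(x)-t_i,a\Z)\geq a/4\text{ for all }i\},\qquad t\in\{0,a/2\}^m,\]
cover $K_c$. Apply the claim to each in turn, keeping the total displacement below $\min\{\eta,a/8\}$. Make each perturbation so small that the images of the sets already treated still have $\cH^s_\infty$ content less than $\eta$. We obtain $h'\in\Lipo$ within $\eta$ of $h$ with $\cH^s_\infty(h'(K_c))<2^m\eta$. Hence each of the open sets $\{f:\cH^s_\infty(f(K_c))<1/j\}$ is dense, and so is their intersection $\cN_s(K_c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integer}]
Write $S=\bigcup_jK_j$ with $K_j$ compact. Let $\kappa\geq0$ be the least integer such that every $\cN_{\kappa+1}(K_j)$ is dense; note that $\kappa\leq m$. By Proposition \ref{prop:upper}, a typical $f$ has $\dim_Hf(S)\leq\kappa$. If $\kappa=0$, then $\cH^\kappa(f(S))>0$ for every $f$. Otherwise some $\cN_\kappa(K_j)$ is not dense, and so is nowhere dense by Proposition \ref{prop:zero-one}. Thus $\cH^\kappa(f(S))>0$ on a dense open set.
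\end{proof}

\section{Perturbations with values in a normed space}\label{sec:normed}

In this section we transfer the previous results to an arbitrary norm, at a cost that does not depend on the dimension of the target.

\begin{theorem}\label{thm:normed}
Let $K\subset X$ be compact and $k\geq0$ an integer, and suppose that $\cN_{k+1}(K)$ is dense in $\Lipo$ for every $m$. Put $L=\max\{1,\sqrt k\}$. Then every $F\in\Lip(X,V,1)$ is a uniform limit of maps $G\in\Lip(X,V,L)$ for which $G(K)$ is $k$-polyhedral.
\end{theorem}

We fix $K$, $k$ and $F$. Since $F$ is bounded, an arbitrarily small excess in the Lipschitz constant of $G$ can be removed by scaling. For the same reason we may approximate the norm, and assume that
\[\|v\|=\max_{1\leq i\leq N}|\xi_i(v)|\]
for linear functionals $\xi_1,\ldots,\xi_N$. Let $\Delta=\{w\in[0,1]^N:\sum_iw_i=1\}$.

\subsection{Factorisations through Euclidean space}

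\begin{definition}
A \emph{factorisation} of $G\colon X\to V$ is a representation $G=g\circ H$, where $H\in\Lip_1(X,p)$ for some $p$ and $g\colon\R^p\to V$ is $\mathcal C^1$. Its \emph{energy} is the continuous function
\[e(x,i)=|\nabla(\xi_i\circ g)(H(x))|^2,\qquad(x,i)\in K\times\{1,\ldots,N\}.\]
\end{definition}

Note that $\|Dg(H(x))\|^2=\max_ie(x,i)$. Factorisations can be averaged. If $G_1=g_1\circ H_1$ and $G_2=g_2\circ H_2$ have energies $e_1,e_2$, and $0<t<1$, then
\[H=(\sqrt t\,H_1,\sqrt{1-t}\,H_2),\qquad g(y_1,y_2)=tg_1\Bigl(\frac{y_1}{\sqrt t}\Bigr)+(1-t)g_2\Bigl(\frac{y_2}{\sqrt{1-t}}\Bigr)\]
is a factorisation of $tG_1+(1-t)G_2$ with energy $te_1+(1-t)e_2$.

We first control one weighted average of the energy. The trace identity \eqref{eq:trace} below is the one behind the constant $\sqrt k$ in the theorems of Kadec--Snobar \cite{KS} and Lewis \cite{Lewis}. The spirals that realise the Euclidean structures are borrowed from Nash \cite{Nash}.

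\begin{lemma}\label{lem:weights}
Let $\alpha>0$ and let $w\colon K\to\Delta$ be continuous with $w_i\geq\alpha$ for all $i$. For every $\delta>0$ there is a $G$ with $\|G-F\|_\infty\leq\delta$ and $\Lip G\leq\alpha^{-1/2}+1$ that has a factorisation whose energy satisfies
\[\sum_iw_i(x)e(x,i)\leq k+\delta\quad\text{for all }x\in K.\]
\end{lemma}

\begin{proof}
Fix $\beta>0$ with $(1+\beta)^2((1+\beta)k+\beta)\leq k+\delta$. By the compactness of $K$, there is a Lipschitz map $\chi=(\chi_1,\ldots,\chi_J)\colon X\to[0,1]^J$ with $\sum_j\chi_j^2=1$, together with $w^1,\ldots,w^J\in\Delta$ whose entries are at least $\alpha$, such that
\begin{equation}\label{eq:w}
w_i(x)\leq(1+\beta)w_i^j\quad\text{whenever }x\in K\text{ and }\chi_j(x)\neq0.
\end{equation}
Let $V_j$ be $V$ with the Euclidean norm $|v|_j^2=\sum_iw_i^j\xi_i(v)^2$. Then $\sqrt\alpha\|v\|\leq|v|_j\leq\|v\|$, so $F\in\Lip(X,V_j,1)$.

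\emph{Step 1: the map $G$.} Let $\tau>0$ be a parameter, to be chosen last. By hypothesis there are $F_j\in\Lip(X,V_j,1)$ with $\|F_j-F\|\leq\tau$ and $\cH^{k+1}(F_j(K))=0$. Apply Theorem \ref{thm:collapse} to $F_j(K)\subset V_j$ and mollify. This gives a smooth 1-Lipschitz $\phi_j\colon V_j\to V_j$ with $\|\phi_j-\id\|\leq\tau$. At each point of $F_j(K)$, its derivative is an average of contractions of rank at most $k$, and so has Hilbert--Schmidt norm at most $\sqrt k$. Writing $b_{ij}(x)=|\nabla(\xi_i\circ\phi_j)(F_j(x))|_j^2$, with the gradient taken in $V_j$, we get
\begin{equation}\label{eq:trace}
\sum_iw_i^jb_{ij}(x)=\|D\phi_j(F_j(x))\|_{HS}^2\leq k\quad\text{for }x\in K.
\end{equation}
Define $G=\sum_j\chi_j^2\,\phi_j\circ F_j$. Each $\phi_j\circ F_j$ is within $2\tau$ of $F$ and is $\alpha^{-1/2}$-Lipschitz into $V$. Therefore
\[\|G-F\|_\infty\leq2\tau,\qquad\Lip G\leq\alpha^{-1/2}+2\tau\sum_j\Lip(\chi_j^2).\]
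These are the required bounds once $\tau$ is small.

\emph{Step 2: the first factor.} Let $m=\dim V$ and $\eta>0$. In orthonormal coordinates on $V_j$, define $E_j\colon V_j\to\mathbb C^m$ by
\[E_j(y)=\eta^2\bigl(\exp(\sqrt{-1}\,y_l/\eta^2)\bigr)_{l=1}^m.\]
Then $|E_j|=\eta^2\sqrt m$, and $DE_j\,v$ has length $|v|_j$ and is orthogonal to $E_j$. On $M=\R^J\times V_1\times\dots\times V_J$ consider
\[\Phi(t,y)=\bigl(\eta t,\ \eta y,\ t_1E_1(y_1),\ldots,t_JE_J(y_J)\bigr).\]
This embeds $M$ as a smooth graph in some $\R^p$, and
\begin{equation}\label{eq:metric}
|D\Phi(t,y)(s,v)|^2\geq\eta^2|s|^2+\sum_jt_j^2|v_j|_j^2.
\end{equation}
Let $\pi=(\chi,F_1,\ldots,F_J)\colon X\to M$. Since $\sum_j\chi_j^2=1$,
\[\Lip(\Phi\circ\pi)\leq1+\eta\Lip\chi+\eta\sqrt J+\eta^2\sqrt m\Lip\chi.\]
Fix $\eta$, independently of $\tau$, so that this is at most $1+\beta$. Set $H=(\Phi\circ\pi)/(1+\beta)$.

\emph{Step 3: the second factor.} Define $g_0\colon M\to V$ by
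\[g_0(t,y)=\sum_jt_j^2\phi_j(y_j)+(1-|t|^2)y_1,\]
so that $G=g_0\circ\pi$. At $\pi(x)$, with $x\in K$, we have $|t|=1$ and $\|\phi_j(y_j)-y_1\|\leq3\tau$. By the Cauchy--Schwarz inequality and \eqref{eq:metric}, at this point
\begin{align*}
|\xi_i(Dg_0(s,v))|&\leq\sum_j\chi_j(x)^2\,b_{ij}(x)^{1/2}|v_j|_j+6\tau|s|\\
&\leq\Bigl(\sum_j\chi_j(x)^2b_{ij}(x)+\frac{36\tau^2}{\eta^2}\Bigr)^{1/2}|D\Phi(s,v)|.
\end{align*}
Using a tubular neighbourhood, extend $g_0\circ\Phi^{-1}$ from $\Phi(M)$ to a smooth $g_1\colon\R^p\to V$ whose normal derivatives vanish on $\Phi(M)$. Put $g(z)=g_1((1+\beta)z)$. Then $G=g\circ H$ and, provided $36\tau^2\leq\beta\eta^2$,
\[e(x,i)\leq(1+\beta)^2\Bigl(\sum_j\chi_j(x)^2b_{ij}(x)+\beta\Bigr).\]
Multiply by $w_i(x)$, sum over $i$, and use \eqref{eq:w} and \eqref{eq:trace}.
\end{proof}

Convexity turns this into a bound at every point and for every $i$.

\begin{lemma}\label{lem:minimax}
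For every $\eps>0$ there is a $C\geq1$ with the following property. For every $\delta>0$, some $G$ with $\|G-F\|_\infty\leq\delta$ and $\Lip G\leq C$ has a factorisation whose energy is everywhere less than $k+\eps$.
\end{lemma}

\begin{proof}
Choose $0<\lambda<1$ with $k/(1-\lambda)<k+\eps$, and put $\alpha=\lambda/N$ and $C=\alpha^{-1/2}+1$. Let $\mathcal E$ be the set of energies of factorisations of maps $G$ with $\|G-F\|_\infty\leq\delta$ and $\Lip G\leq C$. It is a non-empty convex set of continuous functions on $K\times\{1,\ldots,N\}$.

Suppose that $\mathcal E$ misses the open convex set of functions that are everywhere less than $k+\eps$. By the Hahn--Banach and Riesz theorems, there is a probability measure $\nu$ with $\int e\,d\nu\geq k+\eps$ for all $e\in\mathcal E$. Write
\[\int e\,d\nu=\int_K\sum_iq_i(x)e(x,i)\,d\mu(x),\]
where $\mu$ is a probability measure on $K$ and $q\colon K\to\Delta$ is Borel.

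Given $0<\gamma<\delta$, choose a continuous $q'\colon K\to\Delta$ with $\sum_i\int|q_i-q_i'|\,d\mu<\gamma$. Apply Lemma \ref{lem:weights} with $w_i=(1-\lambda)q_i'+\alpha$ and with $\gamma$ in place of $\delta$. The resulting $e\in\mathcal E$ satisfies $0\leq e\leq(k+\gamma)/\alpha$, and so
\[\int e\,d\nu\leq\frac{k+\gamma}{1-\lambda}+\gamma\,\frac{k+\gamma}\alpha.\]
For small $\gamma$ this is less than $k+\eps$, a contradiction.
\end{proof}

\subsection{Constructing the perturbation}

Lemma \ref{lem:minimax} controls the Lipschitz constant only at small scales near $K$. To control it everywhere we average over well separated scales, a device familiar from constructions of non-differentiable Lipschitz functions such as those of \cite{AM}.

\begin{proof}[Proof of Theorem \ref{thm:normed}]
Let $0<\eps<1$, let $C$ be given by Lemma \ref{lem:minimax}, and fix an integer $M\geq(C+2)/\eps$. Note that $k+\eps<(L+\eps)^2$. For $x,y\in X$ put
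\[t(x,y)=\max\{d(x,y),d(x,K)\}.\]
We construct $1=r_0>r_1>\dots>r_M>0$ and $(C+2)$-Lipschitz maps $G_1,\ldots,G_M$ such that
\begin{equation}\label{eq:scales}
\|G_l(x)-G_l(y)\|\leq(L+\eps)d(x,y)\quad\text{unless }r_l\leq t(x,y)<r_{l-1}.
\end{equation}

Given $r_{l-1}$, let $r=r_{l-1}/4$. Take the map from Lemma \ref{lem:minimax} with $\delta=\eps r$, and apply Lemma \ref{lem:glue} to it with $A=B(K,r)$. The result $G_l$ is $(C+2)$-Lipschitz, lies within $\eps r$ of $F$, and equals $F$ outside $B(K,2r)$. On $B(K,r)$ it agrees with a map that has a factorisation of energy less than $k+\eps$.

Suppose that $t(x,y)\geq r_{l-1}$. Then either $d(x,y)\geq2r$, or both points lie outside $B(K,2r)$. In both cases $\|G_l(x)-G_l(y)\|\leq(1+\eps)d(x,y)$. On the other hand, the second factor of the factorisation has derivative of norm less than $L+\eps$ on a neighbourhood of the image of $K$. This gives the inequality in \eqref{eq:scales} for $t(x,y)<r_l$, provided $r_l$ is small enough.

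Let $\bar G=M^{-1}\sum_lG_l$. Each pair $x,y$ is exceptional in \eqref{eq:scales} for at most one $l$, so
\[\Lip\bar G\leq L+2\eps,\qquad\|\bar G-F\|_\infty\leq\eps.\]
By averaging the factorisations we find $0<r<1$, $H\in\Lip_1(X,p)$ and a $\mathcal C^1$ map $g$ such that $\bar G=g\circ H$ on $B(K,2r)$, and $\|Dg\|<L+\eps$ on the closure of $U=B(H(K),4r)$.

By Proposition \ref{prop:upper}, there is $H'\in\Lip_1(X,p)$, as close to $H$ as we wish, with $H'(K)$ $k$-polyhedral. By interpolating $g$ on a fine standard triangulation, we find a piecewise affine $g'$ on $U$, as close to $g$ as we wish, with $\|Dg'\|\leq L+\eps$. Choose them so that $\|H'-H\|_\infty<r$ and $\|g'\circ H'-\bar G\|\leq\eps r$ on $B(K,2r)$.

If $x,y\in B(K,2r)$ and $d(x,y)<r$, the segment from $H'(x)$ to $H'(y)$ lies in $U$. Hence $g'\circ H'$ is $(L+\eps)$-Lipschitz on such pairs. Lemma \ref{lem:glue}, with $A=K$, gives an $(L+4\eps)$-Lipschitz $G$ within $2\eps$ of $F$ such that $G(K)=g'(H'(K))$. This set is $k$-polyhedral.
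\end{proof}

\begin{proof}[Proof of the positive parts of Theorems \ref{thm:targets} and \ref{thm:isometry}]
By Theorem \ref{thm:bate}, every compact subset of the set in question satisfies the hypothesis of Theorem \ref{thm:normed} with $k=n-1$. If $n\leq2$ then $L=1$, and Theorem \ref{thm:targets} follows from Proposition \ref{prop:upper}\eqref{i:dim}. For Theorem \ref{thm:isometry}, apply Theorem \ref{thm:normed} with $K=X$ to $F(x)=(d(x,x_i))_{i=1}^m\in\ell_\infty^m$, where $x_1,\ldots,x_m$ is an $\eps/4$-dense subset of $X$. This map is 1-Lipschitz and changes distances by at most $\eps/2$.
\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

\subsection{Sets that are not $\sigma$-compact}

Let $\rho(l)=2^{-l}/l^2$ and
\[S=\bigcap_{j\geq1}\ \bigcup_{l\geq j}\ \bigcup_{q\in2^{-l}\Z^n}B(q,\rho(l))\subset\R^n.\]
This is a $G_\delta$ set, and it is Lebesgue null by the Borel--Cantelli lemma. In particular it satisfies the hypotheses of Theorem \ref{thm:bate}.

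\begin{proposition}\label{prop:gdelta}
If $m\geq n$, a typical $f\in\Lip_1(\R^n,m)$ has $\dim_Hf(S)=n$.
\end{proposition}

\begin{proof}
Let $\hat f$ consist of the first $n$ coordinates of $f$. Say that $l$ is \emph{good} for $f$ if
\[\sup\bigl\{|\hat f(x)-\hat f(q)-\tfrac12(x-q)|:q\in2^{-l}\Z^n,\ |x-q|\leq\rho(l)\bigr\}<\rho(l)/8.\]
This is an open condition on $f$.

Suppose that $\Lip f<1$ and that $l$ is large. Let $\theta$ be the identity outside the balls $B(q,2^{-l-1})$, $q\in2^{-l}\Z^n$. In each of them, let $\theta$ send $B(q,2\rho(l))$ to $q$ and stretch the remaining annulus linearly in the radial direction. Then $\Lip\theta\leq(1-4/l^2)^{-1}$. Define
\[b(x)=\tfrac12\min\{|x-q|,2\rho(l)-|x-q|\}\frac{x-q}{|x-q|}\quad\text{on each }B(q,2\rho(l)),\]
and $b=0$ elsewhere. The map $f\circ\theta+(b,0)$ is 1-Lipschitz, is within $2^{-l}$ of $f$, and has $l$ as a good index. Thus a typical $f$ has infinitely many good indices. Fix such an $f$.

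If $l$ is good and $q\in2^{-l}\Z^n$, Brouwer's fixed point theorem gives
\begin{equation}\label{eq:cover}
\hat f\bigl(\overline B(q,\rho(l)/2)\bigr)\supset B(\hat f(q),\rho(l)/8).
\end{equation}
Take a rapidly increasing sequence $l_j$ of good indices, and put $\rho_j=\rho(l_j)$ and $s_j=\sqrt n\,2^{-l_j}$. We build a tree of closed balls, starting from $\overline B(0,\rho_1)$. The constants $c$ and $C$ below depend only on $n$.

Given a ball $\overline B(q,\rho_j)$ of generation $j$, choose $M_j\geq c(\rho_j/s_{j+1})^n$ points of $B(\hat f(q),\rho_j/8)$ that are $5s_{j+1}$-separated. By \eqref{eq:cover}, each is $\hat f(x)$ for some $x\in\overline B(q,\rho_j/2)$. Choose $q'\in2^{-l_{j+1}}\Z^n$ with $|q'-x|\leq s_{j+1}$, and declare $\overline B(q',\rho_{j+1})$ to be a child. The children lie in the interior of their parent, and their images under $\hat f$ are $s_{j+1}$-separated. The limit set $Z$ of the tree is therefore contained in $S$.

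Give $Z$ the probability measure that splits mass equally between children, and let $\nu$ be its image under $\hat f$. A ball of generation $j\geq2$ has mass
\[p_j\leq1/M_{j-1}\leq C\rho_{j-1}^{-n}\,l_j^{2n}\rho_j^n\leq\rho_j^{n-1/j},\]
provided $l_j$ grows fast enough. A set $E$ with $s_{j+1}\leq\diam E<s_j$ meets the image of at most one ball of generation $j$, and the images of at most $C(\diam E/s_{j+1})^n$ of its children. For $0<t<n$ and large $j$, this gives
\[\nu(E)\leq Cp_j\min\{1,(\diam E/\rho_j)^n\}\leq Cp_j(\diam E/\rho_j)^t\leq C(\diam E)^t.\]
By the mass distribution principle, $\dim_Hf(S)\geq\dim_H\hat f(Z)\geq n$. The reverse inequality holds because $f$ is Lipschitz.
\end{proof}

\subsection{Non-Euclidean targets}

The next example exploits the fact that a 1-Lipschitz map which almost preserves the length of a segment is almost isometric on most of it. Tak\'a\v c \cite{Takac} proves a related stability result in strictly convex spaces.

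Let $n\geq3$ and $V=\ell_\infty^{n+1}$, and consider the $(n-1)$-dimensional subspace
\[W=\bigl\{\bigl(a,b,\tfrac23(a+b),\tfrac23(a-b),z\bigr):a,b\in\R,\ z\in\R^{n-3}\bigr\}.\]
For each $i$ there is $w^i\in W$ with $w^i_i=1$ and $|w^i_j|\leq3/4$ for $j\neq i$. For $i\leq4$ take $z=0$ and $(a,b)=(1,0),(0,1),(\frac34,\frac34),(\frac34,-\frac34)$ respectively. For $i>4$ take the standard basis vector.

Let $D$ be the closed unit ball of $W$, let $C$ be a copy of the four corner Cantor set in a plane complementary to $W$, and put $S=2D+C$. This set is compact and Ahlfors $n$-regular, and $\Hn\llcorner S$ is comparable to the natural product measure. By regularity, an approximate tangent $n$-plane to $S$ would be a true tangent plane. It would then contain $W$ and both coordinate directions of $C$, which is impossible. Hence $S$ is purely $n$-unrectifiable (see \cite[Chapter 15]{Mattila}).

\begin{proposition}\label{prop:rigid}
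There is an $\eps>0$ such that $\Hn(f(S))>0$ for every 1-Lipschitz $f\colon S\to V$ with $\|f-\id\|_\infty\leq\eps$.
\end{proposition}

\begin{proof}
On any segment in $S$ parallel to $w^i$, the function $t\mapsto t-f_i(x+tw^i)$ is non-decreasing, and its total increase is at most $2\eps$. Apply the one dimensional weak type maximal inequality on each such segment, and then Fubini's theorem. If $\eps$ is small enough, independently of $f$, we obtain a set $E\subset D+C$ of positive $\Hn$ measure such that
\[|f_i(x+tw^i)-f_i(x)-t|\leq|t|/16\quad\text{for all }x\in E,\ |t|\leq1\text{ and all }i.\]

Let $x\in E$ and $y\in S$ with $r=\|y-x\|\leq1/8$, and put $z=x+8rw^i\in S$. The $i$th coordinate of $z-y$ is at least $7r$, and the others have modulus at most $7r$. Thus $\|z-y\|=8r-(y-x)_i$, and
\[f_i(y)\geq f_i(z)-\|z-y\|\geq f_i(x)+(y-x)_i-r/2.\]
Using $-w^i$ gives the matching upper bound. Therefore
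\[\|f(y)-f(x)-(y-x)\|\leq\|y-x\|/2.\]
So $f$ is biLipschitz on every subset of $E$ of diameter at most $1/8$, and $\Hn(f(S))>0$.
\end{proof}

\subsection{The Lipschitz constant}

As with the known lower bounds for projection constants \cite{Konig}, we use a large family of almost orthogonal vectors. If $p\geq4$ is a power of 4, then $\R^p$ contains $p/2+1$ mutually unbiased orthonormal bases \cite{CCKS}. In particular, there are $N=p(p/2+1)$ unit vectors $\theta_i$ that span $\R^p$ and satisfy $|\theta_i\cdot\theta_j|\leq p^{-1/2}$ for $i\neq j$.

\begin{proposition}\label{prop:lower}
Let $p$ and $N$ be as above, and let $k\geq p$. There is a compact $X\subset\ell_\infty^N$ with $\cH^{k+1}(X)=0$ and the following property. If, for every $\eps>0$, there are $m$ and an $L$-Lipschitz $\sigma\colon X\to\ell_\infty^m$ satisfying \eqref{eq:almost} with $\sigma(X)$ $k$-polyhedral, then
\[L\geq\bigl(p^{-1/2}+k/N\bigr)^{-1}.\]
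\end{proposition}

\begin{proof}
Let $V=\ell_\infty^N$, and let $a_1,\ldots,a_p\in V$ be the columns of the matrix with rows $\theta_i$. For a linear $T\colon V\to V$ define
\[\Lambda(T)=\sum_{h=1}^pa_h\cdot Ta_h=\sum_{i,j}T_{ij}\,\theta_i\cdot\theta_j,\]
so that $\Lambda(\id)=N$. Suppose that $\|T\|\leq L$ and that $T$ has rank at most $k$. Each row of $T$ has $\ell_1$ norm at most $L$. Moreover, $\sum_i|T_{ii}|$ is the trace of the matrix obtained from $T$ by changing the signs of some rows. That matrix has at most $k$ non-zero eigenvalues, all of modulus at most $L$. Hence
\begin{equation}\label{eq:Lambda}
\Lambda(T)\leq\sum_i|T_{ii}|+p^{-1/2}\sum_{i,j}|T_{ij}|\leq L(k+Np^{-1/2}).
\end{equation}

Complete $a_1,\ldots,a_p$ to a basis of $V$. Let $P$ be the closed parallelepiped spanned by the $a_h$, let $P'$ be the one spanned by the remaining basis vectors, and put $Q=P+P'$. For each $l\geq1$ choose a finite $1/l$-dense set $Z_l\subset P'$, and define
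\[X=P\cup\bigcup_{l\geq1}(P+l^{-1}Z_l).\]
This set is compact and is a countable union of translates of $P$, so $\cH^{k+1}(X)=0$.

Let $\sigma$ be as in the statement, extended coordinatewise to an $L$-Lipschitz map on $V$. Define a 1-Lipschitz $\tau\colon\ell_\infty^m\to V$ by
\[\tau_i(z)=\min_{x\in X}\bigl(x_i+\|z-\sigma(x)\|\bigr).\]
By \eqref{eq:almost}, the $L$-Lipschitz map $u=\tau\circ\sigma$ satisfies $\|u-\id\|\leq\eps$ on $X$. Integrating along the directions $a_h$ shows that the average of $\Lambda(Du)$ over the slab $P+l^{-1}P'$ is at least $N-C_0\eps-o(1)$ as $l\to\infty$. Here $C_0$ depends only on $p$.

The slab is tiled by $l^p$ sets of the form $x+l^{-1}Q$ with $x\in P$. The same lower bound therefore holds on one of them, say $x_l+l^{-1}Q$. Along a subsequence, the maps
\[u_l(y)=l\bigl(u(x_l+y/l)-u(x_l)\bigr),\qquad y\in Q,\]
converge uniformly to an $L$-Lipschitz map $u_\infty$. Their derivatives converge weakly*, so the average of $\Lambda(Du_\infty)$ over $Q$ is at least $N-C_0\eps$.

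The set $\sigma(x_l+l^{-1}(P+Z_l))$ has diameter $O(1/l)$ and lies in the fixed $k$-polyhedral set $\sigma(X)$. For $0<r<1$ it can therefore be covered by $Cr^{-k}$ balls of radius $r/l$, with $C$ independent of $l$ and $r$. Since $P+Z_l$ is $1/l$-dense in $Q$, it follows that $u_\infty(Q)$ can be covered by $Cr^{-k}$ balls of radius $2r$. Thus $\cH^{k+1}(u_\infty(Q))=0$.

By the area formula on $(k+1)$-dimensional coordinate slices, $Du_\infty$ has rank at most $k$ almost everywhere. Now \eqref{eq:Lambda} gives $N-C_0\eps\leq L(k+Np^{-1/2})$, and we let $\eps\to0$.
\end{proof}

To complete the proof of Theorem \ref{thm:isometry}, take $k=n-1$. We may suppose that $k\geq4$, since the stated bounds are otherwise negative. If $k$ is a power of 4, take $p=k$. Then $N>k^2/2$, and
\[L\geq(k^{-1/2}+2/k)^{-1}\geq\sqrt k-2.\]
In general, take for $p$ the largest power of 4 not exceeding $k$. Then $p>k/4$, and
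\[L\geq(2k^{-1/2}+32/k)^{-1}\geq\tfrac12\sqrt k-8.\]

\end{document}
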